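\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\life}{\operatorname{life}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Collaborative Filtering by Random Panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ players wants to learn her own grades for $m$ objects. In a round she can try one object and publish the result. The grades are arbitrary, and nobody knows whose taste resembles hers. Alon, Awerbuch, Azar, and Patt-Shamir showed that, for $m=\Theta(n)$, every community of linear size can learn its grades in polylogarithmically many rounds, with error at most a constant times its diameter.

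We determine the best constant and the number of rounds. For every fixed $\eps>0$ and every $s$, after $O\big(\frac{m+n}{s}\log(mn)\big)$ rounds, with high probability, the error of every player is at most $1+\eps$ times her average distance to her $s$ nearest players.

Both bounds are optimal. A factor below $1$ requires $\Omega(m)$ rounds. For $s\le n/2$, no constant factor can be guaranteed with high probability in asymptotically fewer rounds than ours, except by trying all the objects.
\end{abstract}

\section{Introduction}\label{sec_intro}

How much can a person learn about her own taste from the experience of strangers? How many things must she try herself? We answer both questions in the interactive model of collaborative filtering, without assumptions on the preferences.

A population of $n$ players faces $m$ objects, such as films or restaurants. Each player has a grade for each object, but discovers it only by \emph{probing} the object. The results of all probes are public. In the end, each player must guess all her grades.

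If $s$ players with similar tastes knew each other, they could divide the work. Each would probe about $m/s$ objects and copy the remaining grades, making about as many errors as she has disagreements with a typical colleague. The ratio of the error to the diameter of such a community is called the \emph{stretch}.

The difficulty is that the communities are hidden. Two players who disagree on $D$ objects must probe about $m/D$ common objects before they see a single disagreement. Thus the distances that matter most are the most expensive to measure.

Nevertheless, \citet{AAAP} obtained constant stretch in polylogarithmically many rounds, for $m=\Theta(n)$ and communities of linear size. This left two quantities undetermined: the smallest stretch that can be reached without probing most objects, and the number of rounds needed to reach it. Our goal is to find both.

\subsection{Our results}

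We give an algorithm with stretch $1+\eps$ that runs for $O\big(\frac{m+n}{s}\log(mn)\big)$ rounds for every fixed $\eps>0$ (Theorem~\ref{th_main}). Its guarantee is stronger than a bound on the stretch, because it compares the error of a player with her \emph{average} distance to the $s$ nearest players. It holds for all players at once, and no distance has to be known in advance. The grades may come from any finite set. Numerical ratings with absolute error are covered as well (Corollary~\ref{cor_ratings}).

Could another algorithm be more accurate or faster? Any stretch below $1$ requires probing a constant fraction of the objects. Any constant stretch with failure probability $\delta$ requires $\Omega\big(\min\{m,\frac{m+n}{s}\log\frac1\delta\}\big)$ rounds when $s\le n/2$ (Theorem~\ref{th_lower}).

Hence the threshold for the stretch is exactly $1$. For every fixed stretch above the threshold and failure probability $1/(mn)$, the optimal number of rounds is
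\[
\Theta\Big(\min\Big\{m,\ \frac{m+n}{s}\log(mn)\Big\}\Big).
\]
For $m=\Theta(n)$ and communities of linear size, this is $\Theta(\log n)$.

\paragraph{Structure of the paper}
Section~\ref{sec_model} describes the model. Section~\ref{sec_trees} uses small random panels to partition the population. Section~\ref{sec_algorithm} turns these partitions into the algorithm, and Section~\ref{sec_lower} gives the lower bounds. Section~\ref{sec_discussion} lists what remains open. The main text contains proof sketches; complete proofs are in Appendices~\ref{app_trees}, \ref{app_algorithm}, and~\ref{app_lower}.

\subsection{Related literature}

\citet{DKR} studied recommendation through the reconstruction of a preference matrix, assuming a few well-separated types of users. \citet{AALPT} removed the separation assumption for communities with \emph{identical} tastes. Their algorithm takes $O(\alpha^{-1}\lceil m/n\rceil\log n)$ rounds for a community of $\alpha n$ players, which is within a logarithmic factor of their lower bound. Theorem~\ref{th_lower} shows that a logarithmic factor is necessary for a high-probability guarantee.

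The closest work is \citet{AAAP}, which allows communities of any diameter and introduces the stretch. For a known diameter and $m=\Theta(n)$, its bound on the number of rounds is $O(\alpha^{-2}\log^{7/2}n)$. Later papers reduced the number of probes \citep{NP}, treated non-binary grades \citep{ANP}, and tolerated a small fraction of dishonest players \citep{GGMZ}. As far as we know, all previous algorithms for arbitrary preferences lose an unspecified or non-optimal constant in the stretch, and use more than one logarithmic factor in the number of rounds. Our proofs do not rely on these results.

Other models include the mistake-bound learning of binary relations \citep{GRS}, where every prediction receives feedback, and recommendation under a latent-source distribution \citep{BCS}. In our setting most predictions are never tested, and the matrix is chosen by an adversary.

\paragraph{Random partitions}
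Several ingredients of the algorithm are familiar. Asking a question only when a random committee disagrees on it is the principle of \emph{query by committee} \citep{SOS}. Partitioning a Hamming space by random coordinates goes back to \citet{IM}, and splitting cells at exponential times is used in the Mondrian process \citep{RT}. Choosing neighbors by how often they share a cell is the proximity of a random forest \citep{Breiman,LJ}.

Our main new step is Lemma~\ref{lm_comparison}. It shows that the players who stay in one's cell the longest predict one's grades almost as well as the true nearest neighbors, although they need not be near.

\section{The model}\label{sec_model}

The players are $[n]=\{1,\dots,n\}$ and the objects are $[m]$. Player $p$ has a vector of grades $v_p\in\Gamma^m$, where $\Gamma$ is a finite set containing $0$ and $1$. The matrix $V=(v_{p,j})$ is fixed in advance and is initially unknown to everybody. The Hamming distance between two vectors is denoted by $d$.

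\begin{definition}[algorithms]
In each round, every player $p$ may probe one object $j$, after which $v_{p,j}$ becomes public. The probes may depend on all earlier results and on public random coins. At the end, every player $p$ outputs a vector $w_p\in\Gamma^m$. Her \emph{error} is $d(w_p,v_p)$.
\end{definition}

\paragraph{Benchmarks.}
Fix a community size $s\in[n]$. The average distance from $p$ to her $s$ nearest players, and the diameter of her tightest community, are
\[
R_s(p)=\min_{|S|=s}\ \frac1s\sum_{q\in S}d(v_p,v_q),
\qquad
D_s(p)=\min_{|S|=s,\ p\in S}\ \max_{q,q'\in S}d(v_q,v_{q'}).
\]
Both quantities are nondecreasing in $s$, and $R_s(p)\le D_s(p)$.

\begin{definition}[stretch]
An algorithm has \emph{stretch $\rho$} for size $s$, with failure probability $\delta$, if for every matrix $V$ the following holds with probability at least $1-\delta$:
\[
d(w_p,v_p)\le\rho\,D_s(p)\qquad\text{for all }p\in[n].
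\]
\end{definition}

We prove upper bounds against the smaller benchmark $R_s$ and lower bounds against the larger benchmark $D_s$.

\begin{example}[probing everything]\label{ex_all}
In $m$ rounds every player learns her vector exactly.
\end{example}

\begin{example}[a known community]\label{ex_known}
Suppose that the set $S$ attaining $R_s(p)$ is known. Divide the objects evenly and at random among its members, and let $p$ copy the results. This takes $\lceil m/s\rceil$ rounds. Each object goes to a uniformly random member of $S$, so the expected error of $p$ is exactly $R_s(p)$.

Following the majority of $S$ can be worse. If the grades are binary and slightly more than half of $S$ disagrees with $p$ on every object, then the majority makes $m$ errors, while $R_s(p)$ is close to $m/2$.
\end{example}

\section{Random panels tell a group when to split}\label{sec_trees}

We would like to attain the accuracy of Example~\ref{ex_known} without knowing $S$. The first step is to spend common probes only on objects that divide a group.

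Throughout Sections~\ref{sec_trees} and~\ref{sec_algorithm}, fix $\eps\in(0,1]$ and $\delta\in(0,1)$, and put
\begin{equation}\label{eq_parameters}
\kappa=\frac{\eps}{20},\qquad
\ell=\ln\frac{8mn^2}{\delta},\qquad
\pi=\frac{\ell}{\kappa^4s},\qquad
\theta=\frac{\kappa s}{6}.
\end{equation}
We assume $\pi\le1$; otherwise Example~\ref{ex_all} will be fast enough.

The \emph{dissent} of a set $C\subseteq[n]$ on an object $j$ is
\[
\dis_j(C)=|C|-\max_{g\in\Gamma}\big|\{q\in C:v_{q,j}=g\}\big|.
\]
Removing players from $C$ cannot increase the dissent.

\begin{definition}[panels]
The \emph{panel} $A_j$ of an object $j$ includes each player with probability $\pi$, independently over all players and objects. Its members probe $j$. The object is \emph{contested} in $C$ if $\dis_j(C\cap A_j)>\theta\pi$. The panel is \emph{misleading} for $C$ if
\begin{itemize}
\item $j$ is contested in $C$ although $\dis_j(C)\le\theta/2$, or
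\item $j$ is not contested in $C$ although $\dis_j(C)\ge6\theta$.
\end{itemize}
\end{definition}

\begin{definition}[trees]
Give each object $j$ an independent exponential \emph{clock} $t_j$ with mean $1$. At time $0$, all players form one cell. At time $t_j$, in every cell where $j$ is contested, all members probe $j$, and the cell is split according to their grades. Other cells do nothing.

We call this process a \emph{tree}. The cell of $p$ after all events up to time $t$ is denoted by $C_p(t)$. The tree is \emph{faithful for $p$} if there are no $t$ and $j$ such that $t_j>t$ and $A_j$ is misleading for $C_p(t)$.
\end{definition}

Time here is only a parameter of the construction. Once the panels have reported, each cell can compute its next splitting object. Thus the $i$-th splits of all players take place in one round.

The objects that could split the cell of $p$ at time $t$ form the set
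\[
H_p(t)=\{j:\ t_j>t\text{ and }j\text{ is contested in }C_p(t)\}.
\]

\begin{lemma}\label{lm_tree}
Over the panels and the clocks, a tree fails to be faithful for a given player $p$ with probability at most $\xi=2m^2e^{-\theta\pi/6}$. If it is faithful for $p$, then
\begin{enumerate}
\item[(i)] the cell of $p$ is split at most $12n/(\kappa s)$ times;
\item[(ii)] $\dis_j(C_p(t))<\kappa s$ for every $t$ and every $j\notin H_p(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
Before time $t_j$, the cell of $p$ does not depend on $A_j$, so a Chernoff bound applies to this panel. In a faithful tree, each split removes more than $\theta/2$ players from the cell. An object outside $H_p(t)$ has either been used for a split or been found to have small dissent.
\end{proof}

\begin{example}[identical tastes]
Suppose that $s$ players, including $p$, have the same vector. They are never separated. After the last clock rings, a faithful tree leaves them in a cell with dissent below $\kappa s$ on every object. The most common grade in this cell is therefore always their own.
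\end{example}

Players with slightly different tastes are eventually separated, and the rate of separation carries the information we need. Fix the panels and a player $p$. For a set $S$ of $s$ players, let
\[
F_S(t)=\frac1s\sum_{q\in S}\P\big(q\notin C_p(t)\big),
\]
where the probability is over the clocks only. Define also the random variable
\[
X_S(t)=\frac1s\sum_{q\in S\cap C_p(t)}\big|\{j\in H_p(t):v_{q,j}\ne v_{p,j}\}\big|.
\]

\begin{lemma}\label{lm_rate}
For any fixed panels, $F_S(t)=\int_0^t\E X_S(u)\,du$.
\end{lemma}

\begin{proof}[Proof sketch]
Each clock that has not yet rung rings at rate $1$. A cell-mate $q$ leaves exactly when the ringing object belongs to $H_p(u)$ and distinguishes $q$ from $p$.
\end{proof}

\section{Those who stay longest are as good as the nearest}\label{sec_algorithm}

The algorithm estimates the functions $F_S$ from a few trees. Each player then consults the set that leaves her cell most slowly. Put
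\[
N=\lceil\ell/\kappa^8\rceil,\qquad K=\lceil\ell/\kappa^3\rceil.
\]

\begin{definition}[the panel algorithm]\label{def_algorithm}
\leavevmode
\begin{enumerate}
\item \emph{Panels.} Draw the panels $A_j$ and an independent second family $B_j$ with the same distribution. The members of $A_j$ and $B_j$ probe $j$.

\item \emph{Trees.} Grow $N$ trees with independent clocks, all using the panels $A_j$.

\item \emph{Advisers.} For a player $p$ and a set $T$ of size $s$, let $\widehat F_T(t)$ be the fraction of $T$ outside $C_p(t)$, averaged over the $N$ trees. Put
\[
\life(T)=\inf\{t:\widehat F_T(t)>\kappa^3\}\in(0,\infty].
\]
Player $p$ chooses a set $T_p$ of size $s$ with the largest life.

\item \emph{Votes.} If some grade is shared by at least a $1-3\kappa$ fraction of $T_p\cap B_j$, then $j$ is \emph{decided} and $p$ adopts that grade. Otherwise $j$ is \emph{open}, and $p$ copies the grade of a uniformly random member of $T_p\cap B_j$, independently for each $j$. If $T_p\cap B_j$ is empty, she guesses $0$.

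\item \emph{Check.} If at most $K$ objects are open for $p$, she probes them and corrects her guesses.
\end{enumerate}
\end{definition}

Step~3 takes polynomial time. At time $0$ and at each of the $Nm$ clock times, take the $s$ players who are outside the cell of $p$ in the fewest trees. The last such set with $\widehat F_T(t)\le\kappa^3$ has the largest life.

\begin{theorem}\label{th_main}
For all $n,m$, $s\in[n]$, $\eps\in(0,1]$, and $\delta\in(0,1)$, there is an algorithm that runs for
\begin{equation}\label{eq_rounds}
O\Big(\frac{\eps^{-4}m+\eps^{-9}n}{s}\,\log\frac{2mn}{\delta}\Big)
\end{equation}
rounds and has the following property. For every matrix $V$, with probability at least $1-\delta$,
\[
d(w_p,v_p)\le(1+\eps)\,R_s(p)\qquad\text{for all }p\in[n].
\]
The constant in~\eqref{eq_rounds} is absolute. In particular, it does not depend on $\Gamma$.
\end{theorem}

The proof rests on a comparison between two sets that both stay with $p$. Fix $p$, both families of panels, and a set $T$ of size $s$. Let $a_j$ be the fraction of $T$ that disagrees with $p$ on $j$, and let $\widehat a_j$ be the same fraction in $T\cap B_j$. Call $T$ \emph{well polled} if $T\cap B_j\ne\emptyset$ and $|\widehat a_j-a_j|\le\kappa^2$ for all $j$.

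Let $e_j$ be the probability that Step~4, applied with advisers $T$, gives $p$ a wrong grade on $j$. Write $\mathrm{err}(T)=\sum_je_j$.

\begin{lemma}\label{lm_comparison}
Fix panels for which a tree with new clocks is faithful for $p$ with probability at least $1-\kappa$. Let $S$ and $T$ be sets of size $s$, with $T$ well polled, and let $R=\frac1s\sum_{q\in S}d(v_p,v_q)$. If $0<\lambda<\infty$ and $F_S(\lambda),F_T(\lambda)\le\kappa^3+\kappa^4$, then
\[
(1-4\kappa)^2\,\mathrm{err}(T)\ \le\ R+\frac{F_T(\lambda)-F_S(\lambda)}{\lambda}.
\]
\end{lemma}

\begin{proof}[Proof sketch]
At a time $u\le\lambda$, the cell of $p$ usually contains almost all of $S$ and almost all of $T$. On objects outside $H_p(u)$ the cell is nearly unanimous, so the vote of $T$ is no worse than a random member of $S$. On objects in $H_p(u)$, the errors of $T$ and of $S$ are measured by $X_T(u)$ and $X_S(u)$. Thus $\mathrm{err}(T)$ is essentially at most $R+X_T(u)-X_S(u)$. Averaging over $u$ and applying Lemma~\ref{lm_rate} gives the bound.
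\end{proof}

\begin{proof}[Proof sketch of Theorem~\ref{th_main}]
Apply Lemma~\ref{lm_comparison} to $T=T_p$, to the set $S$ attaining $R_s(p)$, and to $\lambda=\life(S)$. Since $T_p$ lives at least as long as $S$, the difference $F_T(\lambda)-F_S(\lambda)$ is bounded by the sampling error $2\kappa^4$. On the other hand, $\lambda R\ge F_S(\lambda)\approx\kappa^3$. Hence the last term in the lemma is $O(\kappa R)$.

The value of $\lambda$ is used only in the analysis, which is why the algorithm needs no estimate of $R_s(p)$. Finally, if many objects are open, the error is concentrated around its mean. If few are open, Step~5 removes the randomness.
\end{proof}

\begin{corollary}[numerical ratings]\label{cor_ratings}
Suppose that the grades lie in $\{0,\dots,h\}$, and that errors and $R_s(p)$ are measured in the $\ell_1$ distance. Then Theorem~\ref{th_main} holds with $m$ replaced by $hm$ in~\eqref{eq_rounds}.
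\end{corollary}

\begin{proof}
Replace each object $j$ by $h$ binary objects, the $i$-th recording whether the grade is at least $i$. Hamming distances between the new vectors equal the old $\ell_1$ distances, and one real probe answers any of the $h$ new probes. Output for $j$ the sum of its $h$ guessed bits. The absolute error is at most the number of wrong bits.
\end{proof}

\section{Optimality of the panel algorithm}\label{sec_lower}

One might hope to improve the stretch by combining advisers more cleverly, or to save the logarithm by using smaller panels and fewer trees. Neither is possible, even for binary grades.

\begin{theorem}\label{th_lower}
Let $s\le n/2$ and $\delta\le1/8$. Suppose that an algorithm runs for $b$ rounds and has stretch $\rho$ for size $s$, with failure probability $\delta$.
\begin{enumerate}
\item[(i)] If $\rho<1$, then $b\ge6m/7$.
\item[(ii)] For every $\rho$ there is a constant $c_\rho>0$, depending only on $\rho$, such that
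\[
b\ \ge\ c_\rho\min\Big\{m,\ \frac{m+n}{s}\ln\frac1\delta\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
We start from a matrix on which the zero vector is the only acceptable output for certain players, and hide a change in it. For~(i), we change one random entry. For the term $m/s$ in~(ii), we change one random object for $s$ random players. For the term $n/s$, one player secretly moves close to one of about $n/s$ communities. Each change is missed with probability greater than $\delta$ unless $b$ is as large as claimed.
\end{proof}

\begin{corollary}[the optimal number of rounds]
Let $s\le n/2$, $mn\ge8$, and $\delta=1/(mn)$. The least number of rounds needed for a fixed stretch $\rho$ is $\Theta(m)$ if $\rho<1$, and
\[
\Theta\Big(\min\Big\{m,\ \frac{m+n}{s}\log(mn)\Big\}\Big)\qquad\text{if }\rho>1.
\]
\end{corollary}

The proof of part~(i) uses a community of diameter $1$ and a single unlucky player. The next proposition shows that the threshold does not depend on either feature.

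\begin{proposition}\label{prop_scales}
Let $n\ge2$, and consider any algorithm with $b\le m$ rounds.
\begin{enumerate}
\item[(i)] For every integer $1\le D\le(m-b)/2$, there is a matrix in which the whole population has diameter $D$ and some player has expected error at least $(1-b/m)D$.
\item[(ii)] On a uniformly random binary matrix, every player has expected error at least $(m-b)/2$, while the population has diameter at most $m/2+\sqrt{2m\ln n}$ with probability at least $1-n^{-2}$.
\end{enumerate}
\end{proposition}

\section{Discussion}\label{sec_discussion}

Not knowing one's community costs almost nothing in accuracy. For $m\ge n$, it costs one logarithmic factor in time compared with Example~\ref{ex_known}. The algorithm also has a simple budget interpretation: choose the smallest $s$ that the available number of rounds allows, and all larger communities are served automatically, because $R_s(p)$ is nondecreasing in $s$.

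We have not optimized the dependence on $\eps$, and our bounds do not determine the number of rounds for stretch exactly $1$. We also assume that each player reports according to a fixed vector, although this vector is arbitrary. It remains open whether stretch $1+\eps$ is possible against players who adapt their reports to the execution, as in \citet{GGMZ}.

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2009)]{AAAP}
N.~Alon, B.~Awerbuch, Y.~Azar, and B.~Patt-Shamir.
Tell me who I am: An interactive recommendation system.
\emph{Theory of Computing Systems}, 45, 2009. Preliminary version in SPAA 2006.

\bibitem[Awerbuch et~al.(2008)]{AALPT}
B.~Awerbuch, Y.~Azar, Z.~Lotker, B.~Patt-Shamir, and M.~R. Tuttle.
Collaborate with strangers to find own preferences.
\emph{Theory of Computing Systems}, 42, 2008.

\bibitem[Azar et~al.(2011)]{ANP}
Y.~Azar, A.~Nisgav, and B.~Patt-Shamir.
Recommender systems with non-binary grades. In \emph{SPAA}, 2011.

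\bibitem[Breiman(2001)]{Breiman}
L.~Breiman. Random forests. \emph{Machine Learning}, 45, 2001.

\bibitem[Bresler et~al.(2014)]{BCS}
G.~Bresler, G.~H. Chen, and D.~Shah.
A latent source model for online collaborative filtering. In \emph{NIPS}, 2014.

\bibitem[Drineas et~al.(2002)]{DKR}
P.~Drineas, I.~Kerenidis, and P.~Raghavan.
Competitive recommendation systems. In \emph{STOC}, 2002.

\bibitem[Gilbert et~al.(2010)]{GGMZ}
S.~Gilbert, R.~Guerraoui, F.~Malakouti Rad, and M.~Zadimoghaddam.
Collaborative scoring with dishonest participants. In \emph{SPAA}, 2010.

\bibitem[Goldman et~al.(1993)]{GRS}
S.~A. Goldman, R.~L. Rivest, and R.~E. Schapire.
Learning binary relations and total orders.
\emph{SIAM Journal on Computing}, 22, 1993.

\bibitem[Hoeffding(1963)]{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58, 1963.

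\bibitem[Indyk and Motwani(1998)]{IM}
P.~Indyk and R.~Motwani.
Approximate nearest neighbors: Towards removing the curse of dimensionality.
In \emph{STOC}, 1998.

\bibitem[Lin and Jeon(2006)]{LJ}
Y.~Lin and Y.~Jeon.
Random forests and adaptive nearest neighbors.
\emph{Journal of the American Statistical Association}, 101, 2006.

\bibitem[Massart(1990)]{Massart}
P.~Massart.
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{Annals of Probability}, 18, 1990.

\bibitem[Nisgav and Patt-Shamir(2011)]{NP}
A.~Nisgav and B.~Patt-Shamir.
Improved collaborative filtering. In \emph{ISAAC}, 2011.

\bibitem[Roy and Teh(2008)]{RT}
D.~M. Roy and Y.~W. Teh. The Mondrian process. In \emph{NIPS}, 2008.

\bibitem[Seung et~al.(1992)]{SOS}
H.~S. Seung, M.~Opper, and H.~Sompolinsky.
Query by committee. In \emph{COLT}, 1992.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec_trees}}\label{app_trees}

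We use three standard inequalities.
\begin{itemize}
\item \emph{Chernoff bounds.} Let $Y$ be a sum of independent Bernoulli variables. If $\E Y\le\mu$ and $0<\beta\le1$, then $\P(Y\ge(1+\beta)\mu)\le e^{-\beta^2\mu/3}$. If $\E Y\ge\mu$, then $\P(Y\le\mu/2)\le e^{-\mu/8}$.

\item \emph{Hoeffding's inequality} \citep{Hoeffding}. The mean of $k$ values sampled uniformly, with or without replacement, from a population of zeros and ones differs from the population mean by more than $x$ with probability at most $2e^{-2kx^2}$.

\item \emph{The Dvoretzky--Kiefer--Wolfowitz inequality} \citep{Massart}. The empirical distribution function of $N$ independent copies of a real random variable differs somewhere from the true one by more than $x$ with probability at most $2e^{-2Nx^2}$. By a monotone change of variable, the value $+\infty$ may be allowed.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lm_tree}]
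We first show that, for a fixed set $C$ and a fixed object $j$,
\begin{equation}\label{eq_misleading}
\P(A_j\text{ is misleading for }C)\le2e^{-\theta\pi/6}.
\end{equation}

Suppose that $\dis_j(C)\le\theta/2$, and let $g$ be a most common grade of $j$ in $C$. The dissent of $C\cap A_j$ is at most the number of its members whose grade is not $g$. This number is binomial with mean at most $\theta\pi/2$, so it exceeds $\theta\pi$ with probability at most $e^{-\theta\pi/6}$.

Suppose that $\dis_j(C)\ge6\theta$. We can divide the grades into two classes, each held by at least $2\theta$ members of $C$. Indeed, if some grade is held by at least $2\theta$ members, let it form one class. Otherwise, add grades to the first class until it has at least $2\theta$ members. It then has fewer than $4\theta$, and $|C|\ge6\theta$.

Except with probability $2e^{-\theta\pi/4}$, both classes have more than $\theta\pi$ members in $A_j$. The most common grade of $C\cap A_j$ belongs to only one class, so $j$ is contested. In the remaining range of $\dis_j(C)$ the panel cannot be misleading. This proves~\eqref{eq_misleading}.

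Now condition on the clocks, which are almost surely distinct, and list the objects as $j_1,\dots,j_m$ in the order of their clocks. The cell of $p$ after the first $i$ clocks is determined by $A_{j_1},\dots,A_{j_i}$. It is therefore independent of $A_{j_k}$ for $k>i$. There are at most $m^2$ pairs $0\le i<k\le m$, and~\eqref{eq_misleading} applies to each. A union bound gives the probability $\xi$.

Assume that the tree is faithful for $p$. If her cell $C$ is split by $j$, then $\dis_j(C)>\theta/2$. Every resulting part has at most $|C|-\dis_j(C)$ members. Hence there are at most $2n/\theta=12n/(\kappa s)$ splits, which is~(i).

For~(ii), let $j\notin H_p(t)$. If $t_j>t$, then $j$ is not contested in $C_p(t)$, so its dissent is below $6\theta=\kappa s$. If $t_j\le t$, consider the cell of $p$ just before time $t_j$. Either it was split by $j$, and the dissent became zero, or $j$ was not contested in it, and the dissent was below $\kappa s$. Later cells are subsets of this one, so the bound persists.
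\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm_rate}]
Fix a player $q$ and an object $j$ with $v_{q,j}\ne v_{p,j}$. Let $C^{-j}(u)$ be the cell of $p$ at time $u$ in the process that ignores the clock of $j$. This process is independent of $t_j$, and it coincides with the actual process before time $t_j$.

Let $E(u)$ be the event that $q\in C^{-j}(u)$ and $j$ is contested in $C^{-j}(u)$. Almost surely, $j$ is the object that separates $q$ from $p$ if and only if $E(t_j)$ holds. The probability that this separation occurs by time $t$ is
\[
\int_0^te^{-u}\,\P(E(u))\,du
=\int_0^t\P\big(t_j>u,\ E(u)\big)\,du
=\int_0^t\P\big(q\in C_p(u),\ j\in H_p(u)\big)\,du.
\]
At most one object separates $q$ from $p$, and it must be one on which they disagree. Sum over these objects and average over $q\in S$.
\end{proof}

\section{Proofs for Section~\ref{sec_algorithm}}\label{app_algorithm}

\begin{proof}[Proof of Lemma~\ref{lm_comparison}]
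All probabilities in this proof refer to one tree with new clocks. The panels, the sets $S$ and $T$, and the numbers $e_j$ are fixed. Let $a^*_j$ be the fraction of $S$ that disagrees with $p$ on $j$, so that $R=\sum_ja^*_j$.

Fix $u\le\lambda$, and write $C=C_p(u)$ and $H=H_p(u)$. Let $G_u$ be the event that the tree is faithful for $p$ and
\[
|S\setminus C|\le\kappa^2s,\qquad|T\setminus C|\le\kappa^2s.
\]
The functions $F_S$ and $F_T$ are nondecreasing. By Markov's inequality,
\begin{equation}\label{eq_good}
\P(G_u)\ge1-\kappa-2\cdot\frac{\kappa^3+\kappa^4}{\kappa^2}\ge1-4\kappa.
\end{equation}
Assume for the next two paragraphs that $G_u$ holds.

\paragraph{Objects in $H$.}
Put $x_j=\frac1s|\{q\in T\cap C:v_{q,j}\ne v_{p,j}\}|$. Then
\[
x_j\ge a_j-\kappa^2\ge\widehat a_j-2\kappa^2.
\]
There are three possibilities.
\begin{itemize}
\item If $j$ is decided correctly, then $e_j=0$.
\item If $j$ is decided incorrectly, then $e_j=1$ and $\widehat a_j\ge1-3\kappa$. Hence $x_j\ge1-4\kappa$.
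\item If $j$ is open, then $e_j=\widehat a_j>3\kappa$. Hence $x_j\ge(1-\kappa)e_j$.
\end{itemize}
In every case $(1-4\kappa)e_j\le x_j$. Summing over $H$ gives
\begin{equation}\label{eq_inside}
(1-4\kappa)\sum_{j\in H}e_j\le X_T(u).
\end{equation}

\paragraph{Objects outside $H$.}
By Lemma~\ref{lm_tree}(ii), all but fewer than $\kappa s$ members of $C$ give $j$ the same grade $g$. This grade is therefore held by at least a $1-\kappa-\kappa^2$ fraction of $S$, and likewise of $T$.

If $g=v_{p,j}$, then $\widehat a_j\le\kappa+2\kappa^2\le3\kappa$. Since $1-3\kappa>1/2$, the object is decided correctly and $e_j=0$. If $g\ne v_{p,j}$, then $a^*_j\ge1-2\kappa$, while $e_j\le1$. In both cases $(1-4\kappa)e_j\le a^*_j$. As $X_S(u)\le\sum_{j\in H}a^*_j$, we obtain
\begin{equation}\label{eq_outside}
(1-4\kappa)\sum_{j\notin H}e_j\le\sum_{j\notin H}a^*_j\le R-X_S(u).
\end{equation}

\paragraph{Averaging.}
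On $G_u$, inequalities~\eqref{eq_inside} and~\eqref{eq_outside} give
\[
(1-4\kappa)\,\mathrm{err}(T)\le R+X_T(u)-X_S(u).
\]
The right-hand side is nonnegative for every outcome of the clocks, because $X_S(u)\le R$. Taking expectations and using~\eqref{eq_good},
\[
(1-4\kappa)^2\,\mathrm{err}(T)\le R+\E X_T(u)-\E X_S(u).
\]
Average over $u\in[0,\lambda]$ and apply Lemma~\ref{lm_rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
If $\pi>1$, probe everything. This takes $m<m\pi$ rounds, which is within~\eqref{eq_rounds}. Otherwise run the panel algorithm. We show that, with probability at least $1-\delta$, it is accurate and finishes within the stated number of rounds. Stopping it at that deadline then gives the theorem.

\paragraph{Four likely events.}
Note that $\ell>2$ and $\kappa\le1/20$.

\emph{(E1) Every player sits on at most $4m\pi+6\ell$ panels.}
Her number of panels is binomial with mean $2m\pi$. The Chernoff bound with $\mu=2m\pi+3\ell$ and $\beta=1$ shows that (E1) fails with probability at most $ne^{-\ell}$.

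\emph{(E2) For every $p$, all $N$ trees are faithful for $p$. Moreover, given the panels, a tree with new clocks is faithful for $p$ with probability at least $1-\kappa$.}
By Lemma~\ref{lm_tree}, a union bound, and Markov's inequality, (E2) fails with probability at most $n(N+1/\kappa)\xi$. We have $N+1/\kappa\le3\ell\kappa^{-8}$ and
\[
\frac{\theta\pi}{6}=\frac{\ell}{36\kappa^3}\ge\frac{11\ell}{\kappa}.
\]
Since $e^{-\ell/\kappa}\le\kappa$, it follows that $\xi\le2m^2\kappa^8e^{-3\ell}$. The failure probability is thus at most
\[
6nm^2\ell e^{-3\ell}\le6nm^2e^{-2\ell}\le nme^{-\ell}.
\]

\emph{(E3) For every $p$, every set $T$ of size $s$, and every $t$, we have $|\widehat F_T(t)-F_T(t)|\le\kappa^4$.}
Given the panels, the trees are independent and identically distributed. Apply the Dvoretzky--Kiefer--Wolfowitz inequality to the separation time of each pair $(p,q)$. Except with probability $2n^2e^{-2N\kappa^8}\le2n^2e^{-\ell}$, all these empirical distribution functions are within $\kappa^4$ of the true ones. Averaging over $q\in T$ gives (E3) for all sets simultaneously.

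\emph{(E4) For every $p$, the set $T_p$ is well polled.}
This set is determined by the panels $A_j$ and the clocks, so it is independent of the panels $B_j$. For each $j$, we have $|T_p\cap B_j|\ge s\pi/2$ except with probability $e^{-s\pi/8}\le e^{-\ell}$. Given its size, $T_p\cap B_j$ is a uniformly random subset of $T_p$. By Hoeffding's inequality, $|\widehat a_j-a_j|>\kappa^2$ then has probability at most $2e^{-s\pi\kappa^4}=2e^{-\ell}$. Hence (E4) fails with probability at most $3nme^{-\ell}$.

From now on, assume (E1)--(E4).

\paragraph{The number of rounds.}
Step~1 takes at most $4m\pi+6\ell$ rounds. By Lemma~\ref{lm_tree}(i), Step~2 takes at most $12Nn/(\kappa s)$ rounds. Step~5 takes at most $K$ rounds, and the other steps need no probes. Since $s\le n$, the total is bounded by~\eqref{eq_rounds}.

\paragraph{The expected error.}
Fix $p$. Let $T=T_p$, and let $S$ attain $R=R_s(p)$. Put $\lambda=\life(S)$, which is positive almost surely. By the choice of $T$, we have $\life(T)\ge\lambda$. Thus (E3) gives
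\begin{equation}\label{eq_alive}
F_S(u),\,F_T(u)\le\kappa^3+\kappa^4\qquad\text{for all }u<\lambda.
\end{equation}

If $\lambda=\infty$, apply Lemma~\ref{lm_comparison} at a finite time $u$ and let $u\to\infty$. This gives $(1-4\kappa)^2\,\mathrm{err}(T)\le R$.

Suppose that $\lambda<\infty$. The functions $F_S$ and $F_T$ are continuous by Lemma~\ref{lm_rate}, so~\eqref{eq_alive} also holds at $u=\lambda$. The step function $\widehat F_S$ is right-continuous, so $\widehat F_S(\lambda)>\kappa^3$. By (E3), $F_S(\lambda)\ge\kappa^3-\kappa^4$. Consequently,
\[
F_T(\lambda)-F_S(\lambda)\le2\kappa^4.
\]
Since $X_S(u)\le R$ for all $u$, Lemma~\ref{lm_rate} also gives
\[
\lambda R\ge F_S(\lambda)\ge\kappa^3-\kappa^4.
\]
The last term in Lemma~\ref{lm_comparison} is therefore at most $\frac{2\kappa}{1-\kappa}R\le3\kappa R$.

In both cases,
\begin{equation}\label{eq_expected}
\mathrm{err}(T)\le\frac{1+3\kappa}{(1-4\kappa)^2}\,R.
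\end{equation}

\paragraph{The actual error.}
If at most $K$ objects are open, then after Step~5 the only errors are on incorrectly decided objects. Each of these has $e_j=1$, so the error is at most $\mathrm{err}(T)$.

If more than $K$ objects are open, then $\mathrm{err}(T)>3\kappa K\ge3\ell/\kappa^2$, because $e_j>3\kappa$ for every open object. Given the panels and the trees, the error is a sum of independent Bernoulli variables with total mean $\mathrm{err}(T)$. It exceeds $(1+\kappa)\,\mathrm{err}(T)$ with probability at most $e^{-\kappa^2\mathrm{err}(T)/3}\le e^{-\ell}$.

Adding this last probability over all players to the failure probabilities of (E1)--(E4) gives at most $8mn^2e^{-\ell}=\delta$. Outside these events, \eqref{eq_expected} yields
\[
d(w_p,v_p)\le\frac{(1+\kappa)(1+3\kappa)}{(1-4\kappa)^2}\,R_s(p)\qquad\text{for all }p.
\]
The coefficient is a convex function of $\kappa\in[0,1/20]$. It equals $1$ at $\kappa=0$ and is less than $2$ at $\kappa=1/20$. Hence it is at most $1+20\kappa=1+\eps$.
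\end{proof}

\section{Proofs for Section~\ref{sec_lower}}\label{app_lower}

\begin{proof}[Proof of Theorem~\ref{th_lower}]
In each argument we choose a matrix $V$ and a random modification $V'$, independent of the coins of the algorithm. Fix the coins. If the run on $V$ probes no entry in which the two matrices differ, then the run on $V'$ has the same probes and outputs. We say that the change is \emph{missed}.

Call the coins \emph{good} if the run on $V$ meets the stretch guarantee. They are good with probability at least $1-\delta\ge7/8$. We arrange that good coins and a missed change force a failure on $V'$. The probability of this combination must then be at most $\delta$.

\paragraph{Stretch below one.}
Let $V$ be the zero matrix. With good coins, every output is zero. Fix a player $p$, and obtain $V'$ by setting one uniformly random entry of her row to $1$. In $V'$ we have $D_s(p)\le1$, so the zero output violates any stretch $\rho<1$.

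The change is missed with probability at least $1-b/m$. Hence $(1-\delta)(1-b/m)\le\delta$, and $b\ge6m/7$. This proves~(i).

\paragraph{The term $m/s$.}
Again let $V$ be zero. Choose a uniformly random object $j$ and a uniformly random set $S$ of $s$ players. Obtain $V'$ by setting $v_{q,j}=1$ for all $q\in S$. These players have $D_s(q)=0$, so the zero output violates every finite stretch.

Assume $b\le m/8$ and fix good coins. The run on $V$ makes at most $nb$ probes. Thus at least half of the objects are probed by at most $2nb/m\le n/4$ players. If $j$ is such an object and is probed by $k$ players, then $S$ avoids them with probability
\[
\prod_{i=0}^{k-1}\Big(1-\frac{s}{n-i}\Big)
\ge\Big(1-\frac{4s}{3n}\Big)^k
\ge\exp\Big(-\frac{8sk}{3n}\Big)
\ge\exp\Big(-\frac{16sb}{3m}\Big).
\]
Here we used $1-x\ge e^{-2x}$ for $0\le x\le2/3$. It follows that $\delta\ge\frac14\exp(-16sb/(3m))$. Therefore, in all cases,
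\begin{equation}\label{eq_lower_m}
b\ge\min\Big\{\frac m8,\ \frac{3m}{16s}\ln\frac1{4\delta}\Big\}.
\end{equation}

\paragraph{The term $n/s$.}
Put $r=\lceil\rho\rceil+2$. If $m<r$, then~\eqref{eq_lower_m} shows that $b>0$. Hence $b\ge1>m/r$, and~(ii) holds. Assume $m\ge r$, and put
\[
g=\min\big\{\lfloor n/s\rfloor-1,\ \lfloor m/r\rfloor\big\}\ge1,
\qquad
z=\lfloor m/(rg)\rfloor\ge1.
\]
Choose disjoint blocks of objects $U_1,\dots,U_g$, each of size $rz$. In the matrix $V$, for each $i$ there is a group of $s$ players whose vector is the indicator of $U_i$. The remaining players, of whom there are at least $s$, have the zero vector. Let $p$ be one of them. With good coins she outputs zero.

Choose a uniformly random $i\in[g]$ and a uniformly random subset $Z\subseteq U_i$ of size $z$. Obtain $V'$ by replacing the vector of $p$ with the indicator of $U_i\setminus Z$. Now $p$ is at distance $z$ from all members of group $i$, so $D_s(p)\le z$. The zero output has error $(r-1)z>\rho z$ and therefore fails.

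Assume $b\le gz/4$ and fix good coins. For at least half of the blocks, $p$ probes at most $2b/g\le z/2$ objects of the block in the run on $V$. Suppose that $U_i$ is such a block and that she probes $k$ of its objects. The change is missed if all of them lie in $Z$, which has probability
\[
\prod_{a=0}^{k-1}\frac{z-a}{rz-a}\ge(2r)^{-k}\ge(2r)^{-2b/g}.
\]
Thus $\delta\ge\frac14(2r)^{-2b/g}$. Since $gz\ge m/(2r)$, in all cases
\begin{equation}\label{eq_lower_n}
b\ge\min\Big\{\frac{m}{8r},\ \frac{g}{2\ln(2r)}\ln\frac1{4\delta}\Big\}.
\end{equation}

\paragraph{Combining the bounds.}
The assumptions $s\le n/2$ and $m\ge r$ give $g\ge\min\{n/(3s),\,m/(2r)\}$. The assumption $\delta\le1/8$ gives $\ln\frac1{4\delta}\ge\frac13\ln\frac1\delta\ge\ln2$. Hence~\eqref{eq_lower_m} and~\eqref{eq_lower_n} show that $b$ is at least a constant depending only on $\rho$ times each of
\[
\min\Big\{m,\ \frac ms\ln\frac1\delta\Big\}
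\qquad\text{and}\qquad
\min\Big\{m,\ \frac ns\ln\frac1\delta\Big\}.
\]
The larger of these is at least half of the minimum in~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_scales}]
For~(i), give every player except $p$ the zero vector. Give $p$ a uniformly random binary vector with exactly $D$ ones. The population has diameter $D$, and the probes of other players reveal nothing about $p$. We may assume that $p$ probes exactly $b$ distinct objects, since extra results can be ignored.

Given any history, her remaining ones are uniformly distributed among her unprobed objects. Therefore the expected proportion of ones among these objects stays equal to $D/m$. The number $D'$ of ones that she does not find thus has mean $(1-b/m)D$.

At the end, each unprobed object has grade $1$ with conditional probability $D'/(m-b)\le1/2$. Any guess for it is wrong with at least this probability. Her expected error is at least $\E D'$, and some matrix in the distribution attains this bound.

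For~(ii), every unprobed entry is a fair bit independent of the history, and each player has at least $m-b$ such entries. The distance between two players is binomial with parameters $m$ and $1/2$. By Hoeffding's inequality, it exceeds $m/2+\sqrt{2m\ln n}$ with probability at most $2n^{-4}$. A union bound over the fewer than $n^2/2$ pairs completes the proof.
\end{proof}

\end{document}
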